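\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cost}{\textnormal{cost}}
\newcommand{\depth}{\textnormal{depth}}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\ALG}{\textnormal{ALG}}
\newcommand{\eps}{\varepsilon}

\title{Chasing Small Sets with Extra Servers:\\ From Towers to Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of chasing sets of at most $k$ points when the online player has more servers than the offline player. Without extra servers, the deterministic competitive ratio is $\Theta(2^k)$ for a single server, and it is a tower of height about $k$ for the generalized $k$-server problem. We show that extra servers remove both barriers. On every metric space, a deterministic algorithm with $hk$ servers has competitive ratio polynomial in $h$ and $k$ against $h$ offline servers. With $2hk$ servers, the ratio is $O(hk\log^2(2hk))$. A result of this kind was known for uniform metrics. For the generalized $k$-server problem, $k$ copies of each server give a polynomial ratio on all metrics, and $2k$ copies give $O(k^2\log^2 k)$. In both settings, the number of servers needed for a polynomial ratio is determined up to a logarithmic factor.

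Against one offline server, we find the entire trade-off: with $m$ online servers, the optimal deterministic ratio is $2^{k/m}$ up to factors polynomial in $k$. In particular, a second server takes the square root of the ratio.

All upper bounds come from one algorithm. It never computes a multi-server work function. Instead, it routes its servers through the shortest-path tree of a single server that may skip requests for a penalty.
\end{abstract}

\section{Introduction}

\paragraph{Problem definition.} An online player controls $m$ servers in a metric space $(M,d)$. Requests $S_1,\dots,S_n\subseteq M$ arrive one at a time, and each contains between $1$ and $k$ points. Before seeing $S_{t+1}$, the player must have a server on some point of $S_t$. Its cost is the total distance traveled by its servers. We compare this cost with $\OPT$, the least cost at which $h\le m$ servers can serve the same requests when they are known in advance. The player is \emph{$\rho$-competitive} if it always pays at most $\rho\cdot\OPT$. All servers of both players start at a common point. Other starting positions only contribute an additive constant.

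For $m=h=1$, this is small set chasing, also called metrical service systems \cite{CL91}, which is equivalent to layered graph traversal of width $k$ \cite{PY91,FFK98}. For $k=1$ it is the classical server problem \cite{MMS90}. The general case goes back to Feuerstein \cite{Feu98} and is known as metrical service systems with multiple servers \cite{CV12}.

We will also allow several disjoint metric spaces $M_1,\dots,M_q$. The online player then has $m_i\ge1$ servers in $M_i$, the offline player has $h_i\ge 1$, and all of them start at a point $o_i\in M_i$. Servers cannot leave their space, and a request is a subset of $M_1\cup\dots\cup M_q$. We write $m=\sum_i m_i$ and $h=\sum_i h_i$. The \emph{generalized $k$-server problem} \cite{KT04} is the case $q=k$ and $m_i=h_i=1$, with one point from each space in every request.

\paragraph{Related work without extra servers.} Requests with one point are well behaved. The work function algorithm was shown to be $(2h-1)$-competitive in \cite{KP95}, and recently to be $h$-competitive \cite{CKZ26}. A choice between several points is far more expensive. For one server, Fiat et al.\ \cite{FFK98} proved a deterministic lower bound of $\Omega(2^k)$. Burley \cite{Bur96} achieved $O(k2^k)$, and Coester and Tudose \cite{CT26} closed the gap with an $O(2^k)$-competitive algorithm. Randomization lowers the ratio to $\Theta(k^2)$ against oblivious adversaries \cite{BCR22,BCR23}, but it stays exponential against adaptive ones \cite{CT26}.

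With several servers the situation is worse still. For the generalized $k$-server problem, a constant ratio for $k=2$ was found by Sitters and Stougie \cite{SS06}. A finite ratio for all $k$ was obtained only very recently, by Bienkowski \cite{Bie26} and by Celli et al.\ \cite{CCC26}. The latter paper also shows that the optimal ratio is a tower of twos of height about $k$, even for randomized algorithms against oblivious adversaries.

\paragraph{Related work with extra servers.} Giving the online player more servers is a standard response to pessimistic lower bounds, and dates back to the analysis of paging by Sleator and Tarjan \cite{ST85}. For single-point requests on general metrics, the work function algorithm is $O(h)$-competitive for every $m\ge h$ \cite{Kou99}. For set requests, Feuerstein \cite{Feu98} gave an $hk$-competitive algorithm with $hk$ servers on \emph{uniform} metrics, and asked for an extension of his work to other metrics. On general metrics, Chiplunkar and Vishwanathan \cite{CV12} gave an \emph{offline} algorithm with $hk$ servers and cost at most $k\cdot\OPT$. Gupta, Kumar and Panigrahi \cite{GKP23} studied extra servers for the weighted $k$-server problem on uniform metrics. We know of no earlier online result on general metrics in which extra servers improve the exponential and tower bounds above.

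\paragraph{Context and motivation.} Set requests describe online decisions in which any one of several options is acceptable, for instance any one of $k$ predicted locations. The lower bounds of \cite{FFK98,CT26,CCC26} say that no deterministic method handles this choice at polynomial cost. It is natural to ask whether they describe a robust obstacle, or whether they depend on the online player being exactly as constrained as the offline one.

On a uniform metric, the player with $hk$ servers can occupy every point of a request that it misses. On a general metric this is not possible, because most points of a request may be far away and irrelevant. Moreover, the hard instances use unboundedly small distance scales, so one cannot reserve a few servers for each scale. We show that the same number $hk$ of servers nevertheless suffices.

\subsection{Our results}

Our main result holds on every metric space, finite or not. The algorithm is deterministic, so the guarantee also holds against adaptive adversaries.

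\begin{theorem}\label{th:main}
For chasing sets of at most $k$ points against $h$ offline servers, there is a deterministic $O((hk)^4\log^2(2hk))$-competitive algorithm with $hk$ servers, and a deterministic $O(hk\log^2(2hk))$-competitive algorithm with $2hk$ servers.
\end{theorem}

This is the case $q=1$ of the following statement, with $\eps=1/(hk+1)$ and $\eps=1/2$, respectively.

\begin{theorem}\label{th:general}
Let $0<\eps<1$. Suppose that every request $S$ has at most $k$ points and satisfies
\begin{equation}\label{eq:load}
\sum_{i=1}^q \frac{h_i\,|S\cap M_i|}{m_i+1}\le 1-\eps.
\end{equation}
Then there is a deterministic algorithm with competitive ratio $O\big(\eps^{-3}(m+hk)\log^2(2m/\eps)\big)$.
\end{theorem}

Taking $q=k$, $h_i=1$, and $m_i=k$ or $m_i=2k$ replaces the tower of \cite{CCC26} by a polynomial.

\begin{corollary}\label{cor:generalized}
For $k\ge2$, the generalized $k$-server problem on arbitrary metric spaces has a deterministic $O(k^5\log^2k)$-competitive algorithm with $k$ copies of each server, and a deterministic $O(k^2\log^2 k)$-competitive algorithm with $2k$ copies of each server.
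\end{corollary}

Against a single offline server, which is the setting of layered graph traversal, we can handle every number of online servers.

\begin{theorem}\label{th:root}
Let $h=1$ and $1\le m\le k$. There is a deterministic algorithm with $m$ servers for chasing sets of at most $k$ points whose competitive ratio is $O\big(k^3m^2\log(2k)\cdot 2^{k/m}\big)$.
\end{theorem}

The next theorem shows that these results are close to the best possible.

\begin{theorem}\label{th:lower}
The following lower bounds on the competitive ratio of deterministic algorithms hold on suitable finite metric spaces, even if an additive constant is allowed.
\begin{enumerate}[label=(\alph*)]
\item For all $k$ and $m\ge h$, chasing sets of at most $k$ points has ratio at least $2^{\lfloor h(k-1)/m\rfloor}$.
\item For all $k$ and $m\ge h$, it has ratio at least $k$.
\item The generalized $k$-server problem with $c$ copies of each server has ratio at least $\frac12(1+1/c)^k$.
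\end{enumerate}
\end{theorem}

Thus, for $k\ge 2$, a polynomial ratio requires $\Omega(hk/\log(hk))$ servers in Theorem~\ref{th:main} and $\Omega(k/\log k)$ copies in Corollary~\ref{cor:generalized}. For $h=1$, the optimal ratio is $2^{k/m}$ up to polynomial factors. It is polynomial exactly when $m=\Omega(k/\log k)$, and for $m\ge 2k$ it lies between $k$ and $O(k\log^2 k)$.

Some gaps remain. We do not know the right dependence of the ratio on $h$, and we prove no upper bound for $h\ge2$ and $m<hk$. For $m=h=1$, the bound of Theorem~\ref{th:root} is weaker than that of \cite{CT26} by a polynomial factor. Our algorithm is also told the parameters $h$ and $k$ in advance.

\subsection{Overview of techniques}

The tower bound reflects the number of ways in which several offline servers can share the requests. We avoid keeping track of these ways. The algorithm attaches a \emph{penalty} $\delta_t$ to each request, and considers only \emph{one} hypothetical server that may skip a request by paying its penalty. The cheapest trajectories of this server form a tree. One of the $h$ offline servers handles at least a $1/h$ fraction of the total penalty $T$, so the tree has a leaf of depth roughly $(1-1/h)T$ unless $\OPT$ is comparable to $T$. We choose the penalties so that all leaves are deeper than this.

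The online servers sit on leaves of the tree. They try to minimize a convex congestion cost, which spreads them over the nearly shortest trajectories, and they move only if the saving is a small fraction of the distance. The penalty of a request is raised until one of them is willing to serve it. This rule bounds the movement in terms of $T$.

To bound $T$, we compare the online servers with a much larger team of virtual \emph{tokens}, which minimizes the congestion cost exactly. The main lemma says that a leaf without a server carries at most about a $1/(m+1)$ fraction of the tokens. Hence most tokens pay each penalty. The difficulty is that the servers are only approximately optimal, and the error could be multiplied at every branching of a tree of unbounded height. We take the marginal congestion cost to be a small power of the load. An exchange between two leaves then yields an inequality between \emph{ratios} of loads in which no edge length appears, and the total loss is only $(m+1)^{o(1)}$ for a suitable choice of parameters. A different count with the same inequality gives Theorem~\ref{th:root}.

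Several ingredients have earlier sources. The passage to a shortest-path tree is from \cite{FFK98}, and convex regularization on such a tree is the method of \cite{BCR22}. Minimizing a cost plus a small multiple of the movement is the principle of the generalized work function algorithm \cite{Bur96}. Cosson and Massouli\'e move a team of agents according to a convex potential and compare the team with a fractional solution, in collective tree exploration \cite{CM24a} and in metrical task systems \cite{CM24b}. The threshold $1/(m+1)$ is that of the frequent-items algorithm of Misra and Gries \cite{MG82}. Finally, the proof in \cite{CCC26} maintains $O(\exp(1/\theta))$ moving representatives that cover all points of posterior probability at least $\theta$. Our servers play a similar role for the tokens, but their number is only about $1/\theta$.

\subsection{Penalty forest}\label{sec:forest}

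Fix requests $S_1,\dots,S_n$ and penalties $\delta_1,\dots,\delta_n\ge0$. We define rooted forests $F_0,\dots,F_n$, each with one tree per metric space. Every vertex of the $i$th tree is labeled by a point of $M_i$. The edge from a non-root vertex $u$ to its parent has a length $w_u\ge0$, and $\depth(u)$ is the total length of the path from $u$ to its root.

In $F_0$, the $i$th tree is a single vertex labeled $o_i$. We obtain $F_t$ from $F_{t-1}$ by adding two kinds of leaves.
\begin{itemize}
\item \textbf{Waiting leaves.} Every leaf of $F_{t-1}$ gets a child with the same label, joined by an edge of length $\delta_t$.
\item \textbf{Serving leaves.} For each $p\in S_t\cap M_i$, choose a leaf $u$ of the $i$th tree of $F_{t-1}$, with label $x$, that minimizes $\depth(u)+d(x,p)$. Give $u$ a child labeled $p$, joined by an edge of length $d(x,p)$.
\end{itemize}
The leaves of $F_t$ are exactly these new vertices. The shape of $F_t$ does not depend on $\delta_t$. Every edge is at least as long as the distance between the labels of its endpoints.

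Let $T=\sum_t\delta_t$, and let $W_i$ be the smallest depth of a leaf in the $i$th tree of $F_n$. The next lemma is the only place where the offline solution enters the upper bounds.

\begin{lemma}\label{lem:offline}
For any choice of penalties, $\sum_i h_iW_i\le \OPT+(h-1)T$.
\end{lemma}

\begin{proof}
Take an optimal offline solution and assign each request to one server that serves it. Fix a server in $M_i$. We follow it through the forest, starting at the $i$th root. If $S_t$ is assigned to this server and served at $p$, we go to the serving leaf of $F_t$ labeled $p$. Otherwise we go to the waiting child of the current leaf.

In the second case the depth grows by $\delta_t$. In the first case, by the choice of parent, it grows by at most the distance from the current label to $p$. The current label is the point at which the server served its previous assigned request, or $o_i$ if there is none. Hence $W_i$ is at most the distance traveled by the server plus the penalties of the requests not assigned to it. Sum over all $h$ servers, and note that each penalty is counted $h-1$ times.
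\end{proof}

\section{Lower bound sketch}\label{sec:sketch}

We outline the proof of Theorem~\ref{th:lower}(a) for $h=1$, since it suggests what the algorithm should do. The full proof is in Appendix~\ref{app:lower}.

\paragraph{Constructing the instance.} Take a complete binary tree of height $D$ whose scales decrease rapidly towards the bottom, and put a small cluster of points at each leaf. A request contains one point from each maximal subtree without an online server, and one free point from each cluster with an online server. Each server causes at most $D$ branchings to be opened, so $1+mD$ points suffice.

\paragraph{Online cost analysis.} Run $2^D$ offline servers, one for each cluster. Each stays on the requested point that represents its cluster. An online move inside a cluster displaces one of them by the same distance. A longer online move displaces many of them, but only at a much smaller scale. Together they pay no more than the online player, so the ratio is at least $2^D$, where $D\approx k/m$.

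The adversary has to spend about $D$ points on each online server only if the servers are in different parts of the tree. The algorithm should therefore spread its servers over all promising branches, including branches where no server is needed at the moment.

\section{Notation}\label{sec:notation}

A \emph{placement} $z$ assigns a nonnegative integer $z_u$ to each leaf $u$ of a tree or forest. For any other vertex $u$, we let $z_u$ be the sum over the leaves below $u$. A leaf $u$ is \emph{occupied} if $z_u\ge1$, and \emph{empty} otherwise. A \emph{server placement} has value $m_i$ at the $i$th root. For two server placements, set
\[
\|z-z'\|=\sum_u w_u\,|z_u-z'_u|.
\]
This is the least total distance that servers must travel along the edges to turn $z$ into $z'$. Sums involving $w_u$ range over non-root vertices.

Let $0<\eta\le1$, and let $g$ be a nondecreasing function on the positive integers with $g(1)=1$. The \emph{congestion cost} of a placement is
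\[
V_g(z)=\sum_u w_u\sum_{j=1}^{z_u} g(j)^\eta .
\]
In words, the $j$th server that uses an edge pays $g(j)^\eta\geq 1$ per unit of length. We write $V$ for $V_g$ with $g(j)=j$.

A function on the vertices is \emph{additive} if it is nonnegative and its value at each internal vertex is the sum of its values at the children. Placements are additive.

\begin{claim}\label{cl:descent}
Let $a$ and $b$ be additive, and let $s$ be a vertex with $a_s>0$. There is a path from $s$ down to a leaf on which every vertex $v$ satisfies $a_v>0$ and $b_v/a_v\le b_s/a_s$.
\end{claim}

\begin{proof}
Let $u$ be an internal vertex with $a_u>0$. Over its children with positive $a$-value, the $a$-values sum to $a_u$ and the $b$-values sum to at most $b_u$. One of these children therefore has ratio at most $b_u/a_u$. Move to it and repeat.
\end{proof}

\section{A first attempt}\label{sec:attempt}

This section explains the threshold $hk$ and the design of the algorithm. It is not used in the proofs.

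\subsection{Where the threshold comes from}

Consider one space, and suppose that the online servers always occupy the $m$ shallowest leaves. When a request is missed, raise its penalty until a serving leaf joins these $m$ leaves. Think of a unit of mass spread evenly over the $m+1$ shallowest leaves, or over more leaves in case of ties. At most $k/(m+1)$ of it lies on serving leaves, and the rest pays the penalty. One would therefore hope for $W\ge(1-\frac{k}{m+1})T$. Together with Lemma~\ref{lem:offline}, this would give
\[
\Big(1-\frac{hk}{m+1}\Big)T\le\OPT,
\]
which is useful exactly when $m\ge hk$.

\subsection{What has to be repaired}

There are two problems. First, the shallowest leaves may share most of their history. Their depths then say little about how the mass should be divided between larger branches. Convex congestion costs solve this, because they treat all branchings at once.

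Second, a small penalty need not mean a small move. If two distant leaves are almost tied, an exact minimizer can send a server back and forth between them at almost no penalty. The servers must resist moves that save too little. After this change they no longer minimize anything exactly, so we need a separate exact minimizer as a potential, and a proof that the servers stay close to it.

\section{The algorithm}\label{sec:algorithm}

We now describe the algorithm and prove Theorem~\ref{th:general}. Everything up to and including Section~\ref{sec:exchange} is stated for general parameters and is used again for Theorem~\ref{th:root}.

\subsection{Algorithm description}

The parameters are $g$ and $\eta$ as in Section~\ref{sec:notation}, and a number $\sigma\in(1,2]$. Put $\lambda=\tanh(\frac\eta2\ln\sigma)$. Since $\tanh x\ge x/2$ on $[0,1]$,
\begin{equation}\label{eq:lambda}
\frac{1+\lambda}{1-\lambda}=\sigma^\eta
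\qquad\text{and}\qquad
\frac{\eta\ln\sigma}{4}\le\lambda<1 .
\end{equation}

After $t$ requests, the algorithm $\ALG$ holds the forest $F_t$ and a server placement $z^t$ in it. Its actual servers stand on the labels of the corresponding leaves. Initially, all servers are at the roots. Call a placement \emph{serving} if it occupies some serving leaf, and \emph{waiting} otherwise. When $S_t$ arrives, $\ALG$ proceeds as follows.
\begin{enumerate}
\item Build $F_t$, leaving the penalty $\delta$ undetermined. Let $\bar z$ be obtained from $z^{t-1}$ by moving every server to the waiting child of its leaf.
\item Let $\delta_t$ be the smallest $\delta\ge0$ for which some serving placement minimizes
\begin{equation}\label{eq:objective}
V_g(z)+\lambda\|z-\bar z\|
\end{equation}
among all server placements $z$.
\item Let $z^t$ be such a serving minimizer, and move the actual servers accordingly.
\end{enumerate}

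A server placement $z$ is \emph{stable} if $V_g(z)\le V_g(z')+\lambda\|z-z'\|$ for all server placements $z'$.

\begin{claim}\label{cl:stable}
The penalty $\delta_t$ is well defined. If $\delta_t>0$, then $F_t$ has a stable waiting placement.
\end{claim}

\begin{proof}
Let $f_0(\delta)$ and $f_1(\delta)$ be the minima of \eqref{eq:objective} over waiting and serving placements, respectively. Each is a minimum of finitely many affine functions of $\delta$, so both are continuous. Given a waiting placement, move one server to a serving leaf of its tree. This changes \eqref{eq:objective} by at most $-(1-\lambda)\delta$ plus a quantity independent of $\delta$. Hence $f_1(\delta)<f_0(\delta)$ for large $\delta$, and there is a smallest $\delta\ge0$ with $f_1(\delta)\le f_0(\delta)$.

If this value $\delta_t$ is positive, continuity gives $f_0(\delta_t)=f_1(\delta_t)$. So some waiting placement $z$ also minimizes \eqref{eq:objective}. For every $z'$,
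\[
V_g(z)\le V_g(z')+\lambda\|z'-\bar z\|-\lambda\|z-\bar z\|\le V_g(z')+\lambda\|z-z'\|. \qedhere
\]
\end{proof}

\subsection{Potential}

Fix a positive integer $N$, which is used only in the analysis. Let $\Phi_i(t)$ be the minimum of $V(y)$ over all placements $y$ of $N$ tokens in the $i$th tree of $F_t$. A placement attaining this minimum is called \emph{optimal}. We have $\Phi_i(0)=0$.

\begin{claim}\label{cl:potential}
The potential has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Phi_i(n)\le N^{1+\eta}W_i$.
\item If an optimal placement in the $i$th tree of $F_t$ has $s$ tokens on waiting leaves, then $\Phi_i(t)\ge\Phi_i(t-1)+s\delta_t$.
\end{enumerate}
\end{claim}

\begin{proof}
For (a), put all tokens on a shallowest leaf. For (b), move each token to the parent of its leaf. This gives a placement in $F_{t-1}$ with the same number of tokens on every old edge, so the old edges contribute at least $\Phi_i(t-1)$. The new edges contribute at least $s\delta_t$.
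\end{proof}

\subsection{Analysis}

\subsubsection{Bounding the movement}

\begin{claim}\label{cl:movement}
We have
\[
\lambda\cdot\cost(\ALG)\le\sum_i m_i\big(g(m_i)^\eta\,T-W_i\big).
\]
\end{claim}

\begin{proof}
The placements $z^{t-1}$ and $\bar z$ describe the same actual positions, and edge lengths dominate distances between labels. So $\ALG$ pays at most $\|z^t-\bar z\|$ for request $t$. Comparing $z^t$ with $\bar z$ in \eqref{eq:objective} gives
\[
V_g(z^t)+\lambda\|z^t-\bar z\|\le V_g(\bar z)\le V_g(z^{t-1})+\delta_t\sum_i m_i\,g(m_i)^\eta .
\]
Sum over $t$, and use $V_g(z^0)=0$ and $V_g(z^n)\ge\sum_i m_iW_i$.
\end{proof}

\subsubsection{Exchanging a server and a token}\label{sec:exchange}

The following lemma is our only tool for relating servers to tokens. Its conclusion involves no edge lengths.

\begin{lemma}\label{lem:exchange}
Let $z$ be stable, and let $y$ be an optimal token placement in one of the trees. Let $p\ne p'$ be leaves of this tree with $z_p\ge1$ and $w_p>0$. Let $P$ and $P'$ be the sets of vertices on the paths from $p$ and $p'$ up to their lowest common ancestor, excluding that ancestor. Then
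\[
\min_{u\in P'}\frac{y_u}{g(z_u+1)}\;\le\;\sigma\cdot\max_{u\in P}\frac{y_u+1}{g(z_u)} .
\]
\end{lemma}

\begin{proof}
Call the minimum $a$ and the maximum $b$. We may assume $y_{p'}\ge1$, since otherwise $a=0$. Stability, applied to moving one server from $p$ to $p'$, gives
\[
\sum_{u\in P}w_u\big(g(z_u)^\eta-\lambda\big)\le\sum_{u\in P'}w_u\big(g(z_u+1)^\eta+\lambda\big).
\]
As $g\ge1$, this and \eqref{eq:lambda} imply
\begin{equation}\label{eq:server-move}
0<\sum_{u\in P}w_u\,g(z_u)^\eta\le\sigma^\eta\sum_{u\in P'}w_u\,g(z_u+1)^\eta .
\end{equation}
Optimality of $y$, applied to moving one token from $p'$ to $p$, gives
\begin{equation}\label{eq:token-move}
\sum_{u\in P'}w_u\,y_u^\eta\le\sum_{u\in P}w_u\,(y_u+1)^\eta .
\end{equation}
Using the definition of $a$, then \eqref{eq:token-move}, then the definition of $b$, and finally \eqref{eq:server-move}, we get
\[
a^\eta\sum_{u\in P'}w_u\,g(z_u+1)^\eta
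\le b^\eta\sum_{u\in P}w_u\,g(z_u)^\eta
\le (\sigma b)^\eta\sum_{u\in P'}w_u\,g(z_u+1)^\eta .
\]
The sum over $P'$ is positive by \eqref{eq:server-move}, so $a\le\sigma b$.
\end{proof}

\subsubsection{Empty leaves carry few tokens}

For the rest of this section, we take $g(j)=j$.

\begin{lemma}\label{lem:light}
Let $0<\xi\le1/4$, $\sigma=1/(1-\xi)$ and $N\ge(m_i+1)/\xi$. Let $z$ be a stable placement in which every occupied leaf $p$ has $w_p>0$, and let $y$ be an optimal token placement in the $i$th tree. Then every empty leaf $p'$ of this tree satisfies
\[
y_{p'}\le\frac{N}{m_i+1}\,(m_i+1)^{2\xi}.
\]
\end{lemma}

\begin{proof}
Put $\theta=1-2\xi$ and $\alpha=y_{p'}$, and suppose that $\alpha>N(m_i+1)^{-\theta}$. Let $p'=u_0,u_1,\dots,u_r$ be the path from $p'$ to the root, and let $n_j=z_{u_j}+1$. Then $1=n_0\le n_1\le\dots\le n_r=m_i+1$. We show by induction on $j$ that
\begin{equation}\label{eq:climb}
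y_{u_j}\ge\alpha\,n_j^{\theta}.
\end{equation}
For $j=r$ this reads $N\ge\alpha(m_i+1)^\theta$, contrary to our assumption.

The case $j=0$ is an equality. Suppose that \eqref{eq:climb} holds for $0,\dots,j$, where $j<r$, and set $\beta=\alpha n_j^{\theta-1}$. Since $\theta<1$, we have
\[
\min_{0\le l\le j}\frac{y_{u_l}}{z_{u_l}+1}\ge\beta
\qquad\text{and}\qquad
\beta\ge\alpha(m_i+1)^{\theta-1}>\frac{N}{m_i+1}\ge\frac1\xi .
\]

Consider a child $s\ne u_j$ of $u_{j+1}$ with $z_s\ge1$. By Claim~\ref{cl:descent}, there is a path $P$ from $s$ to a leaf $p$ on which $z_v\ge1$ and $y_v/z_v\le y_s/z_s$. On this path, $(y_v+1)/z_v\le y_s/z_s+1$. Lemma~\ref{lem:exchange}, applied to $p$ and $p'$, gives $\beta\le\sigma(y_s/z_s+1)$. Hence
\[
y_s\ge\big((1-\xi)\beta-1\big)z_s\ge\theta\beta z_s .
\]
The inequality $y_s\ge\theta\beta z_s$ also holds when $z_s=0$. Summing over the children of $u_{j+1}$, we obtain
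\[
y_{u_{j+1}}\ge\alpha n_j^\theta+\theta\alpha n_j^{\theta-1}(n_{j+1}-n_j)\ge\alpha n_{j+1}^\theta ,
\]
where the last step is the concavity of $x\mapsto x^\theta$.
\end{proof}

\subsubsection{Choosing the parameters}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Set
\[
\xi=\frac{\eps}{16\ln(m+1)},\quad
\sigma=\frac1{1-\xi},\quad
N=\Big\lceil\frac{m+1}{\xi}\Big\rceil,\quad
\gamma=\frac{\eps}{4h},\quad
\eta=\frac{\ln(1+\gamma)}{\ln N}.
\]
Then $\xi\le1/4$, $N^\eta=1+\gamma$, and $(m_i+1)^{2\xi}\le e^{\eps/8}\le1+\eps/4$ for every $i$. By \eqref{eq:lambda},
\begin{equation}\label{eq:lambda-main}
\lambda\ge\frac{\gamma\xi}{8\ln N}.
\end{equation}

\emph{All leaves are deep.} Define
\[
\beta_{i,t}=\Big(1+\frac\eps4\Big)\frac{|S_t\cap M_i|}{m_i+1}
\qquad\text{and}\qquad
B_i=\sum_t\delta_t\beta_{i,t}.
\]
Suppose that $\delta_t>0$, and take the stable waiting placement from Claim~\ref{cl:stable}. Its occupied leaves have edges of length $\delta_t$, and all serving leaves are empty. By Lemma~\ref{lem:light}, an optimal token placement in the $i$th tree has at most $N\beta_{i,t}$ tokens on serving leaves. Claim~\ref{cl:potential}(b) now gives
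\[
\Phi_i(t)-\Phi_i(t-1)\ge N(1-\beta_{i,t})\delta_t .
\]
By the same claim, this also holds if $\delta_t=0$. Summing over $t$ and using Claim~\ref{cl:potential}(a), we get $(1+\gamma)W_i\ge T-B_i$. Since $W_i\ge0$, it follows that
\begin{equation}\label{eq:deep}
W_i\ge T-B_i-\gamma T .
\end{equation}

\emph{The total penalty is small.} By \eqref{eq:load},
\[
\sum_ih_iB_i\le\Big(1+\frac\eps4\Big)(1-\eps)T\le\Big(1-\frac{3\eps}4\Big)T .
\]
Lemma~\ref{lem:offline} and \eqref{eq:deep} then give
\[
\OPT+(h-1)T\ge hT-\Big(1-\frac{3\eps}{4}\Big)T-\frac{\eps}{4}T,
\]
that is, $T\le2\,\OPT/\eps$.

\emph{The movement is small.} We have $m_i^\eta\le1+\gamma$ and $\sum_im_iB_i\le 2kT$. By Claim~\ref{cl:movement} and \eqref{eq:deep},
\[
\lambda\cdot\cost(\ALG)\le\sum_im_i(2\gamma T+B_i)\le2(\gamma m+k)T .
\]
Combining this with \eqref{eq:lambda-main} and the bound on $T$,
\[
\cost(\ALG)\le\frac{32\ln N}{\eps\xi}\Big(m+\frac{4hk}{\eps}\Big)\OPT
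=O\Big(\frac{m+hk}{\eps^3}\log^2\frac{2m}{\eps}\Big)\OPT. \qedhere
\]
\end{proof}

\section{Few servers against one}\label{sec:root}

We now prove Theorem~\ref{th:root}. There is one space, $h=1$, and $m\le k$. We can no longer show that most tokens pay each penalty, since the serving leaves may hold nearly all of them. But Lemma~\ref{lem:offline} now reads $W_1\le\OPT$, so it is enough that a single token pays.

We run the algorithm of Section~\ref{sec:algorithm} with
\[
g(1)=1,\quad g(j)=kj\ \text{ for }j\ge2,\qquad
\sigma=1+\frac1k,\qquad
N=\big\lceil10km^22^{k/m}\big\rceil,\qquad
\eta=\frac1{\log_2N}.
\]
The jump from $g(1)$ to $g(2)$ makes the servers reluctant to share an edge, as suggested in Section~\ref{sec:sketch}.

\begin{lemma}\label{lem:one-token}
If $\delta_t>0$, then every optimal token placement in $F_t$ has a token on a waiting leaf.
\end{lemma}

\begin{proof}
Let $z$ be the stable waiting placement from Claim~\ref{cl:stable}. Suppose that an optimal placement $y$ has all its tokens on serving leaves. Let $c_u$ be the number of serving leaves in the subtree of $u$. This is an additive function with value at most $k$ at the root, and $y_u>0$ implies $c_u\ge1$.

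\emph{Choosing a server.} There is an occupied leaf $p$ such that
\begin{equation}\label{eq:private}
c_u\le k/m\quad\text{for every vertex $u$ with $z_u=1$ on the path from $p$ to the root.}
\end{equation}
Indeed, a leaf with at least two servers satisfies this vacuously. If there is no such leaf, take for each of the $m$ occupied leaves the highest vertex $u$ with $z_u=1$ on its path to the root. The subtrees of these $m$ vertices are disjoint, so one of them has at most $k/m$ serving leaves.

\emph{Climbing to the root.} Let $p=u_0,\dots,u_r$ be the path from $p$ to the root. Write $z_j,y_j,c_j$ for the values at $u_j$, and define
\[
R_j=\max_{0\le l\le j}\frac{y_l+1}{g(z_l)} .
\]
Since $p$ is a waiting leaf, $y_0=0$, and so $R_0\le1$.

Fix $j<r$ and a child $s\ne u_j$ of $u_{j+1}$ with $y_s>0$. The function $\omega_v=c_v+2kz_v$ is additive. Whenever $y_v>0$, it satisfies $\omega_v\ge g(z_v+1)$: for $z_v=0$ this is $c_v\ge1$, and for $z_v\ge1$ it follows from $2kz_v\ge k(z_v+1)$. By Claim~\ref{cl:descent}, there is a path $P'$ from $s$ to a leaf $p'$ on which $y_v>0$ and $\omega_v/y_v\le\omega_s/y_s$. Hence $y_v/g(z_v+1)\ge y_s/\omega_s$ on $P'$. Lemma~\ref{lem:exchange}, applied to $p$ and $p'$, yields
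\[
y_s\le\sigma R_j\,\omega_s .
\]
This also holds when $y_s=0$. Put $\Delta c=c_{j+1}-c_j$ and $\Delta z=z_{j+1}-z_j$. Summing over the children of $u_{j+1}$,
\begin{equation}\label{eq:step}
y_{j+1}+1\le R_j\big(g(z_j)+\sigma\Delta c+2\sigma k\Delta z\big).
\end{equation}

If $z_{j+1}=1$, then $z_j=1$, and \eqref{eq:step} gives
\[
\frac{R_{j+1}}{R_j}\le1+\sigma\Delta c\le(1+\sigma)^{\Delta c}.
\]
By \eqref{eq:private}, the product of these factors over all such steps is at most $(2+1/k)^{k/m}\le e^{1/2}2^{k/m}$.

If $z_{j+1}\ge2$, then $g(z_{j+1})=kz_{j+1}$ and $g(z_j)\le kz_j$. Now \eqref{eq:step} gives
\[
\frac{R_{j+1}}{R_j}\le1+\frac{\sigma\Delta c}{kz_{j+1}}+(2\sigma-1)\frac{\Delta z}{z_{j+1}}
\le e^{\Delta c/k}\Big(\frac{z_{j+1}}{z_j}\Big)^{1+2/k},
\]
where we used $\sigma\le2\le z_{j+1}$ and $\Delta z/z_{j+1}\le\ln(z_{j+1}/z_j)$. The product of these factors is at most $e\,m^{1+2/k}\le e^{1+2/e}m$, because $m^{1/k}\le k^{1/k}\le e^{1/e}$.

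Altogether, $R_r\le e^{3/2+2/e}\,m\,2^{k/m}\le10\,m\,2^{k/m}$. At the root, this means
\[
N+1\le g(m)R_r\le10km^22^{k/m},
\]
which contradicts the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:root}]
By Lemma~\ref{lem:one-token} and Claim~\ref{cl:potential}(b), request $t$ raises the potential by at least $\delta_t$. Since $N^\eta=2$, Claim~\ref{cl:potential}(a) and Lemma~\ref{lem:offline} give
\[
T\le\Phi_1(n)\le2NW_1\le2N\cdot\OPT .
\]
We have $g(m)\le km\le N$, so Claim~\ref{cl:movement} gives $\lambda\cdot\cost(\ALG)\le2mT$. By \eqref{eq:lambda}, $\lambda\ge1/(8k\log_2N)$. Therefore
\[
\cost(\ALG)\le32\,kmN\log_2N\cdot\OPT .
\]
Finally, $m\log_2N=O(k+m\log(2k))=O(k\log(2k))$, and the theorem follows.
\end{proof}

\appendix

\section{Lower bounds}\label{app:lower}

This appendix proves Theorem~\ref{th:lower}. All three parts average over a family of offline algorithms, a method introduced in \cite{MMS90}. Part (a) adapts the nested two-branch construction of \cite{FFK98} to several servers, and part (b) is the argument of \cite{CL91} for uniform metrics.

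In each construction, distinct points are at distance at least $1$, and no request contains an online server when it is issued. The online cost therefore tends to infinity with the number of requests, and additive constants can be ignored. We treat the online moves as occurring one server at a time.

\subsection{Proof of part (a)}

\paragraph{The metric.} Let $D=\lfloor h(k-1)/m\rfloor$. A \emph{block of level $0$}, or \emph{cluster}, is a set of $m+1$ points. For $1\le j\le D$, a block of level $j$ is the disjoint union of two blocks of level $j-1$. The whole space, which is the only block of level $D+1$, is the disjoint union of $h$ blocks of level $D$.

Put $\Delta_0=1$ and $\Delta_j=2^j\Delta_{j-1}$. Two distinct points are at distance $\Delta_j$, where $j$ is the lowest level of a block containing both. This defines an ultrametric. Fix an order on the points.

\paragraph{The requests.} Call a block \emph{free} if it contains no online server. The current online configuration determines a point $\pi(C)$ for each cluster $C$:
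\begin{itemize}
\item if $C$ is not free, then $\pi(C)$ is its first point without an online server;
\item if $C$ is free, then $\pi(C)$ is the first point of the largest free block containing $C$.
\end{itemize}
In either case, $\pi(C)$ has no online server. To issue a request, choose a block $X$ of level $D$ with at most $m/h$ online servers, and request $\{\pi(C):C\subseteq X\}$.

To count these points, consider the binary tree of blocks inside $X$, and delete everything strictly below a free block. The requested points correspond to the leaves of the remaining tree. Its internal vertices are the non-free blocks of levels $1,\dots,D$ in $X$, and there are at most $Dm/h$ of them. So the request has at most $1+Dm/h\le k$ points.

\paragraph{The offline algorithms.} Number the clusters within each block of level $D$ from $1$ to $2^D$. Offline algorithm $b$ keeps its $i$th server at $\pi(C)$, where $C$ is cluster number $b$ of the $i$th block of level $D$. Each of these $2^D$ algorithms serves every request. In total, they have exactly one server for each cluster.

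Suppose that an online server moves a distance $\Delta_j$. If $j=0$, then only one point $\pi(C)$ can change, and it moves by at most $1$.

If $j\ge1$, let $Y$ and $Y'$ be the blocks of level $j-1$ that the server leaves and enters. Only blocks contained in $Y\cup Y'$ can become free or cease to be free. So $\pi(C)$ is unchanged unless $C\subseteq Y\cup Y'$. The block of level $j$ that contains $Y$ and $Y'$ is not free before or after the move. Hence $\pi(C)$ lies in $Y$ at both times if $C\subseteq Y$, and likewise for $Y'$. There are $2^j$ clusters in $Y\cup Y'$, so the offline algorithms pay at most $2^j\Delta_{j-1}=\Delta_j$ in total.

Apart from reaching their initial positions, the $2^D$ offline algorithms together pay no more than the online algorithm. The ratio is therefore at least $2^D$. \qed

\subsection{Proof of part (b)}

Take the uniform metric on $m+k$ points. Maintain a set $S$ of $k$ points without online servers, and always request $S$. When an online server moves onto a point of $S$, replace that point by an unoccupied point outside $S$. Such a point exists, because the $m$ points outside $S$ then hold only $m-1$ servers.

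Let $k$ offline algorithms, each using one server, follow the $k$ points of $S$. Each replacement costs one of them $1$, and is caused by an online move of cost $1$. So the ratio is at least $k$. \qed

\subsection{Proof of part (c)}

Let each $M_i$ be the uniform metric on $c+1$ points, and always request an unoccupied point in each space. The online algorithm pays at least $1$ per request.

For $x\in M_1\times\dots\times M_k$, consider the offline algorithm that stays at $x$. When $x$ misses a request, it sends its first server to the request and back, at cost $2$. For a uniformly random $x$, each request is missed with probability $(c/(c+1))^k$. Some $x$ therefore pays at most $2(1+1/c)^{-k}$ per request on average, apart from its initial move. The ratio is at least $\frac12(1+1/c)^k$. \qed

\end{document}
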